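\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The duality gap of the background method]{The game structure and the duality gap of the background method for convection and shear flow}
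\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We regard the optimal background bound on heat transport as the upper value of an infinite-dimensional zero-sum game, and show that this game has no equilibrium, even asymptotically. This proves the duality gap conjectured by Souza, Tobasco and Doering. The relative gap stays bounded away from zero as the P\'eclet number grows, and it persists for time-dependent flows in two and three dimensions. As a consequence, we lower by a fixed factor the optimal background bound for Rayleigh--B\'enard convection between no-slip plates, at every Prandtl number. We do the same for plane Couette flow. The factor is not explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the background method, the main source of rigorous upper bounds on turbulent transport. We study it as a two-player game and deduce that its optimal bounds for convection and shear flow between no-slip walls are too large by a fixed factor.

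The method was introduced by Doering and Constantin \cite{DC92,DC96}, after an idea of Hopf \cite{Hopf}. With the balance parameter of \cite{NGH} it is dual to the earlier variational theory of Howard \cite{Howard} and Busse \cite{Busse}; see \cite{Kerswell}. We refer to \cite{FAW} for a survey.

In the basic example, a fluid fills the horizontally periodic layer $0<z<1$, and its temperature solves
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tT+u\cdot\nabla T=\Delta T,\qquad \dv u=0,\\
T|_{z=0}=1,\quad T|_{z=1}=0,\quad u|_{z=0,1}=0.
\end{cases}
\end{equation}
The Nusselt number $\Nus$ is the mean vertical heat flux. The \emph{wall-to-wall problem} of Hassanzadeh, Chini and Doering \cite{HCD} asks for the largest $\Nus$ among flows for which the mean of $|\nabla u|^2$ is at most $\Pe^2$. In \emph{Rayleigh--B\'enard convection} the flow is determined instead by
\begin{equation}\label{eq:RB}
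\mathrm{Pr}^{-1}(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+\Ra\,Te_z .
\end{equation}
The corresponding problem for momentum is \emph{plane Couette flow},
\begin{equation}\label{eq:couette}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \dv u=0,\\
u|_{z=0}=\Rey\,e_1,\quad u|_{z=1}=0.
\end{cases}
\end{equation}
There the quantity of interest is the ratio $N$ of the mean momentum flux to its laminar value, which also bounds the normalized energy dissipation.

After optimization over all its parameters, the background method gives
\begin{equation}\label{eq:classical}
\Nus-1\le B(\Pe),\qquad \Nus-1\le B_{RB}(\Ra),\qquad N-1\le B_C(\Rey)
\end{equation}
for these three problems. The right-hand sides are defined in Section \ref{sec:game}. According to the computations of Plasting and Kerswell \cite{PK} for an unbounded layer, they behave like $0.0885\,\Pe^{2/3}$, $0.02634\,\Ra^{1/2}$ and $0.008553\,\Rey$. Ding and Kerswell \cite{DK} found that more general background fields do not help. To our knowledge, no asymptotically smaller bound has been proved for any of the three problems in three dimensions, when $\mathrm{Pr}$ is finite and fixed.

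More is known in other regimes. For large $\mathrm{Pr}$, the estimate of \cite{CNO} improves on $\Ra^{1/2}$ once $\mathrm{Pr}\gg\log\Ra$. At $\mathrm{Pr}=\infty$, the background method adapted to the Stokes equation misses a logarithmic improvement \cite{OS,NO}. For stress-free plates, smaller exponents are obtained in \cite{WD,DJLW}. For two-dimensional Couette flow at moderate Reynolds numbers, computed quartic Lyapunov functions go beyond the energy method \cite{FGC}.

In the wall-to-wall problem the exponent cannot be lowered. Doering and Tobasco \cite{DT} constructed flows that attain $\Pe^{2/3}$ up to a logarithm, and Kumar \cite{Kumar} removed the logarithm in three dimensions. The steady optimizers computed in \cite{MKS} even come within ten percent of $B(\Pe)$. Souza, Tobasco and Doering \cite[Section 2.5]{STD} observed that the steady wall-to-wall optimum and $B(\Pe)$ are the max-min and the min-max of one functional. They conjectured that the two differ, and supported this by numerics and by a polynomial model.

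We prove this conjecture for every $\Pe>0$, in a stronger form. By Theorem \ref{thm:gap} and Corollary \ref{cor:RB}, there is $\gamma>0$ such that
\begin{equation}\label{eq:new}
\begin{gathered}
\Nus-1\le(1-\gamma)B(\Pe),\qquad \Nus-1\le(1-\gamma)B_{RB}(\Ra),\\
N-1\le(1-\gamma)B_C(\Rey).
\end{gathered}
\end{equation}
The flows may depend on time arbitrarily, and solutions of \eqref{eq:RB} and \eqref{eq:couette} may be weak. The same $\gamma$ works for all Prandtl numbers, for all periods and all $\Pe$ bounded away from zero, and for all $\Ra$ and $\Rey$ exceeding the energy stability thresholds by a fixed factor. In particular, all three asymptotic prefactors are lowered. Since we argue by compactness, we obtain no numerical value for $\gamma$.

Our game terminology comes from Cirant and Nurbekyan \cite{CN}. They identified the solutions of a mean-field game system with the Nash equilibria of a two-player game, each equation being the optimality condition of one player. A similar correspondence appears in our proof of non-existence. If a bound in \eqref{eq:classical} were nearly attained, the flow and the background profile would form an approximate equilibrium. The first player's condition is linear and confines the flow to a bounded set of horizontal frequencies. The second player's condition is a quadratic evolution equation, which must then produce nothing at twice an extreme frequency. The no-slip condition makes this impossible.

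Extreme frequencies have been used before, to classify Euler flows with finitely many Fourier modes \cite{EHS,KY} and, through the Titchmarsh theorem, to study attractors of wave equations \cite{KK}. Here the equations hold only approximately, the number of modes is unbounded, and the fields may oscillate or concentrate in time. Proposition \ref{prp:harmonic} deals with these difficulties by an exponential tilt of the spectrum, as in Cram\'er's method, and by a non-polynomial auxiliary function.

Section \ref{sec:notation} fixes the setting, and Section \ref{sec:game} describes the game. In Section \ref{sec:known} we rederive the known scaling of the optimal profiles. Section \ref{sec:harmonic} contains the general result on extreme frequencies, and Section \ref{sec:gap} the proof of \eqref{eq:new}.

\section{Notation and standing assumptions}\label{sec:notation}

Let $d\in\{2,3\}$, let $\T$ be a rectangular flat torus of dimension $d-1$, and let $\Omega=\T\times(0,1)$, with points $(x,z)$. The vertical velocity is always denoted by $w$; its horizontal mean vanishes. Given a time horizon $t$, we write $\overline f(z)$ for the mean of $f$ over $\T\times(0,t)$, and $\av f_t=\int_0^1\overline f\,dz$. A prime stands for $\partial_z$, and $f^*$ is the complex conjugate of $f$.

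\begin{hyp}\label{hyp:periods}
A number $a\in(0,1]$ is fixed, and the periods of $\T$ are at least $a$.
\end{hyp}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $a$. We treat two cases in parallel.

\begin{hyp}[heat case]\label{hyp:heat}
The field $u\in L^2_{loc}([0,\infty);H^1_0(\Omega))$ is divergence-free, and $T$ is a bounded weak solution of \eqref{eq:heat} with $\theta=T-(1-z)\in L^2_{loc}([0,\infty);H^1_0(\Omega))$.
\end{hyp}

Then $\partial_t\theta=\Delta\theta-\dv(u\theta)+w$ belongs to $L^2_{loc}([0,\infty);H^{-1})$. Testing with $\theta$ gives
\begin{equation}\label{eq:energyheat}
\av{|\nabla\theta|^2}_t=\av{w\theta}_t+o(1)\qquad\text{as }t\to\infty .
\end{equation}
We set $\Nus=1+\limsup_{t\to\infty}\av{w\theta}_t$. By a solution of the Rayleigh--B\'enard problem we mean a weak solution of \eqref{eq:heat}--\eqref{eq:RB} that satisfies Assumption \ref{hyp:heat} and the mean energy inequality
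\begin{equation}\label{eq:energyRB}
\av{|\nabla u|^2}_t\le\Ra\av{w\theta}_t+o(1).
\end{equation}

\begin{hyp}[shear case]\label{hyp:shear}
We have $d=3$, and $u$ is a weak solution of \eqref{eq:couette} with horizontally periodic pressure. The field $v=u-\Rey(1-z)e_1$ lies in $L^2_{loc}([0,\infty);H^1_0(\Omega))$, is weakly continuous in $L^2$, and satisfies, as $t\to\infty$,
\begin{equation}\label{eq:energyshear}
\av{|\nabla v|^2}_t\le\Rey\av{wv_1}_t+o(1),\qquad \|v(t)\|_{L^2}^2=O(t).
\end{equation}
\end{hyp}

Every Leray--Hopf solution satisfies \eqref{eq:energyshear}, by the energy inequality and Hopf's estimate \cite{Hopf,DC92}. We set $N=1+\Rey^{-1}\limsup_{t\to\infty}\av{wv_1}_t$, so that $\limsup\av{|\nabla u|^2}_t\le\Rey^2N$.

In the heat case, a \emph{state} is a pair $V=(u,\xi)\in H^1_0(\Omega;\R^{d+1})$ with $\dv u=0$. In the shear case, it is a divergence-free field $V\in H^1_0(\Omega;\R^3)$, and we put $\xi=V_1$. For a real \emph{profile} $\sigma\in L^2(0,1)$ we define
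\[
m=-\int_0^1\sigma\,dz,\qquad \var\sigma=\|\sigma\|_{L^2}^2-m^2,\qquad
Q_\sigma(V)=\frac1{|\T|}\int_\Omega\big(|\nabla V|^2+2\sigma w\xi\big).
\]
The profile is \emph{admissible} if $m>0$ and $Q_\sigma(V)\ge0$ for all states $V$. This is the usual spectral constraint. Finally, define $m_c$ by
\[
\frac1{m_c}=\sup_{V\ne0}\frac{2\int_\Omega w\xi}{\int_\Omega|\nabla V|^2}.
\]
Poincar\'e's inequality gives $m_c\ge\pi^2$. The energy stability thresholds are $\Ra_E=m_c^2$ in the heat case and $\Rey_E=2m_c$ in the shear case.

\section{The background method as a two-player game}\label{sec:game}

For steady fields that vanish at the walls, with $\dv u=0$, the payoff considered in \cite{DT,STD} is
\[
\Psi(u,\zeta;\eta,\mu)=\frac1{|\T|}\int_\Omega\Big(|\nabla\eta|^2-|\nabla\zeta|^2+2\zeta\,u\cdot(e_z-\nabla\eta)+\mu\big(\Pe^2-|\nabla u|^2\big)\Big),
\]
and the game is
\begin{equation}\label{eq:game}
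\text{Player 1:}\quad\sup_{u,\zeta}\Psi,\qquad\qquad\text{Player 2:}\quad\inf_{\eta,\ \mu>0}\Psi .
\end{equation}
If Player 1 moves first, the value is the largest $\Nus-1$ among steady flows \cite{STD}. If Player 2 moves first, she must make the quadratic form in $(u,\zeta)$ non-positive. Horizontal averaging of $\eta$ preserves this property and does not increase $\int|\nabla\eta|^2$, so she may take $\eta=\eta(z)$. With $m=\mu^{-1/2}$, $\sigma=m(\eta'-1)$ and $\xi=m\zeta$, the payoff becomes
\[
\Psi=m^{-2}\big(\var\sigma+\Pe^2-Q_\sigma(u,\xi)\big).
\]
Thus the upper value of \eqref{eq:game} is the first of the following three quantities:
\begin{equation}\label{eq:B}
\begin{gathered}
B(\Pe)=\inf\frac{\var\sigma+\Pe^2}{m^2},\qquad
B_{RB}(\Ra)=\inf_{m^2>\Ra}\frac{\var\sigma}{m^2-\Ra},\\
B_C(\Rey)=\inf_{2m>\Rey}\frac{\var\sigma}{\Rey\,(2m-\Rey)} .
\end{gathered}
\end{equation}
The infima are over admissible profiles, for the heat case in the first line and for the shear case in the second. These are the optimal background bounds, and $m$ plays the role of the balance parameter.

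The next proposition attaches a strategy of Player 1 to any solution, steady or not. It is the standard background computation with the remainder kept.

\begin{proposition}\label{prp:payoff}
Let $\sigma$ be a profile with $m>0$, and let $\Phi(z)=\int_0^z(\sigma+m)$. Set $V=(u,m\theta-\Phi)$ in the heat case and $V=v-\Phi e_1$ in the shear case. As $t\to\infty$ we have, respectively,
\begin{align}
\av{Q_\sigma(V)}_t+m^2\av{w\theta}_t&=\var\sigma+\av{|\nabla u|^2}_t+o(1),\label{eq:payheat}\\
\av{Q_\sigma(V)}_t+(2m-\Rey)\av{wv_1}_t&\le\var\sigma+o(1).\label{eq:payshear}
\end{align}
In both cases,
\begin{equation}\label{eq:flux}
\overline{w\xi}-\overline\xi{}'-\sigma=m+\av{w\xi}_t+o(1)\qquad\text{in }L^2(0,1).
\end{equation}
Moreover, with $G=\Rey(1-z)+\Phi$, we have, respectively,
\begin{align}
\partial_t\xi+\dv(u\xi)&=\Delta\xi-\sigma w+\sigma',\label{eq:evolheat}\\
\partial_tV+\dv(V\otimes V)+\nabla p&=\Delta V-G\,\partial_1V-G'we_1+G''e_1.\label{eq:evolshear}
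\end{align}
\end{proposition}

\begin{proof}
The last two equations follow by substitution. Let $\vartheta$ denote $m\theta$ or $v_1$, so that $\xi=\vartheta-\Phi$. Averaging the equation for $\vartheta$ over $\T\times(0,t)$ shows that $(\overline{w\vartheta}-\overline\vartheta{}')'=O(t^{-1/2})$ in $L^2(0,1)$. Hence
\[
\overline{w\vartheta}-\overline\vartheta{}'=\av{w\vartheta}_t+o(1),
\]
which is \eqref{eq:flux}. Put $V_0=(u,m\theta)$ or $V_0=v$. Since $\sigma=\Phi'-m$ and $\int_0^1\Phi'=0$, we find
\begin{align*}
\av{Q_\sigma(V)}_t&=\av{|\nabla V_0|^2}_t+\var\sigma-2m\av{w\vartheta}_t+2\int_0^1\Phi'\,\big(\overline{w\vartheta}-\overline\vartheta{}'\big)\,dz\\
&=\av{|\nabla V_0|^2}_t+\var\sigma-2m\av{w\vartheta}_t+o(1).
\end{align*}
Now \eqref{eq:energyheat} gives \eqref{eq:payheat}, and \eqref{eq:energyshear} gives \eqref{eq:payshear}.
\end{proof}

Dropping $Q_\sigma(V)\ge0$, and using \eqref{eq:energyRB} for convection, we recover \eqref{eq:classical}.

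\begin{remark}
For admissible $\sigma$, the quantity $m^{-2}Q_\sigma(V)$ is what Player 1 could gain by a better reply. If it vanishes, then $V$ solves the Euler--Lagrange system of $Q_\sigma$, and in particular $\Delta\xi=\sigma w$. Equation \eqref{eq:evolheat} then reads $\partial_t\xi+u\cdot\nabla\xi=\sigma'$. For steady fields this is the optimality condition $\delta\Psi/\delta\eta=0$ of Player 2. We shall show that the two conditions cannot hold together, even approximately.
\end{remark}

\section{Previously known scaling laws}\label{sec:known}

The orders of magnitude in \eqref{eq:B} are known \cite{Howard,Busse,DC92,DC96,DT}. We need them uniformly in the periods, together with bounds on the nearly optimal profiles, so we include proofs.

\begin{lemma}\label{lem:profiles}
In both cases the following hold.
\begin{enumerate}
\item[(i)] For every $m\ge1$, the profile $\sigma=-m^2\mathbf 1_{(0,1/m)}$ is admissible, and $\|\sigma\|_{L^2}^2=m^3$.
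\item[(ii)] Every admissible profile satisfies $\|\sigma\|_{L^2}^2\ge cm^3$.
\item[(iii)] Every admissible profile satisfies $(\var\sigma)^{1/2}\ge m/m_c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $2|w\xi|\le|V|^2$ and $\int_0^{1/m}|V|^2dz\le m^{-2}\int_0^1|V'|^2dz$.

For (ii), let $\ell_j=2^{-|j|}$, $j\in\mathbb Z$. Take a Whitney partition $\sum_j\chi_j^2=1$ of $(0,1)$, where $\chi_j\in C_c^\infty(0,1)$ is supported within distance $C\ell_j$ of $\{0,1\}$ and $|\chi_j^{(i)}|\le C\ell_j^{-i}$ for $i\le2$. By Assumption \ref{hyp:periods}, there is a wavenumber $\kappa\in[\ell_j^{-1},C\ell_j^{-1}]$ in the direction $x_{d-1}$. Consider the state with $w=\xi=\chi_j\cos\kappa x_{d-1}$, with velocity $-\kappa^{-1}\chi_j'\sin\kappa x_{d-1}$ in that direction, and with any remaining component zero. For this state, $Q_\sigma\ge0$ gives $-\int\sigma\chi_j^2\le C/\ell_j$. Summing over $\ell_j\ge\ell$, we get
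\[
m\le C\ell^{-1}+C\ell^{1/2}\|\sigma\|_{L^2}
\]
for $0<\ell<1$. This also holds for $\ell\ge1$, because $m\le\|\sigma\|_{L^2}$. We choose $\ell=\|\sigma\|_{L^2}^{-2/3}$.

For (iii), normalize a state by $|\T|^{-1}\int_\Omega|\nabla V|^2=1$. The horizontal mean of $2|w\xi|$ is then at most $1$ at every height, so
\[
0\le Q_\sigma(V)\le1-\frac{2m}{|\T|}\int_\Omega w\xi+\|\sigma+m\|_{L^2}.
\]
It remains to optimize over $V$.
\end{proof}

\begin{corollary}\label{cor:scaling}
In the heat case, let $\Pe\ge a$, $\lambda=\Pe^{2/3}$ and $\mathcal B=B(\Pe)$. In the shear case, let $\Rey\ge(1+a)\Rey_E$, $\lambda=\Rey$ and $\mathcal B=B_C(\Rey)$. Then $c\lambda\le\mathcal B\le C\lambda$. Every competitor in \eqref{eq:B} whose value is at most $2\mathcal B$ satisfies
\[
c\lambda\le m\le C\lambda,\qquad\|\sigma\|_{L^2}^2\le C\lambda^3 .
\]
\end{corollary}

\begin{proof}
Note that $\lambda\ge c$. Part (i) of the lemma with $m=\max\{1,\lambda\}$ gives $\mathcal B\le C_1\lambda$. Let $\sigma$ be any competitor with value $\beta\le2C_1\lambda$. It suffices to prove the stated bounds for $\sigma$, together with $\beta\ge c\lambda$.

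In the heat case, $\lambda^3/m^2\le\beta$ gives $m\ge c\lambda$. By (ii), $cm\le\|\sigma\|_{L^2}^2/m^2\le1+\beta$. This gives both upper bounds, and then $\beta\ge\lambda^3/m^2\ge c\lambda$.

In the shear case, $m>\lambda/2$ and $cm^3\le\|\sigma\|_{L^2}^2\le m^2+2\beta\lambda m$. This again gives both upper bounds. By (iii) we have $\var\sigma\ge a^2$, and by (ii) we have $\var\sigma\ge cm^3-m^2$. Together these imply $\var\sigma\ge cm^3$ with a smaller $c$. Hence $\beta\ge\var\sigma/(2m\lambda)\ge c\lambda$.
\end{proof}

\section{An obstruction at the second harmonic}\label{sec:harmonic}

This section is independent of the previous ones. Constants here may depend on the data, but not on $n$. Let
\[
X=\{V\in H^1((0,1);\C^l):V(0)=0\},\qquad|V|_X=\|V'\|_{L^2}.
\]
The product $V\otimes\widetilde V$, taken without conjugation, is a bounded bilinear map from $X\times X$ to $X_2=H^1((0,1);\C^{l\times l})$. Let $Y_0$ and $Y$ be Hilbert spaces.

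We consider flat tori $\T_n$ of dimension $d-1$ and times $t_n\ge1$. For a function $f$ on $\T_n\times(0,t_n)$ with values in a Hilbert space, $\|f\|_p$ is its $L^p$ norm for the normalized measure. We write $f=\sum_k\hat f(k,t)e^{ik\cdot x}$ and $D=-i\nabla_x$. If $b$ is a smooth, compactly supported, operator-valued symbol, then $b(D)$ is a convolution with an integrable kernel on $\R^{d-1}$. It is therefore bounded for $\|\cdot\|_1$, uniformly in $n$.

\begin{hyp}\label{hyp:abstract}
The functions $V_n\in L^2(\T_n\times(0,t_n);X)$ are real and have the following properties.
\begin{enumerate}
\item[(A1)] The measures
\[
\nu_n=\sum_k\Big(\frac1{t_n}\int_0^{t_n}|\hat V_n(k,t)|_X^2\,dt\Big)\delta_k
\]
converge weakly to a finite measure $\nu$, and $\nu_n(\{|k|\ge K\})\to0$ for some $K$.
\item[(A2)] There is a continuous map $A:\R^{d-1}\setminus\{0\}\to\mathcal L(X,Y_0)$ such that $\|b(D)A(D)V_n\|_2\to0$ for every scalar $b\in C_c^\infty(\R^{d-1}\setminus\{0\})$.
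\item[(A3)] For $k\ne0$,
\[
\partial_t\big(M(k)\hat V_n\big)=L_n(k)\hat V_n+P(k)\,\widehat{V_n\otimes V_n}.
\]
Here $M(k)\in\mathcal L(X,Y)$ and $P(k)\in\mathcal L(X_2,Y)$ are polynomials in $k$, and $L_n(k)\in\mathcal L(X,Y)$ is bounded for bounded $k$, uniformly in $n$.
\end{enumerate}
\end{hyp}

The set $S=\supp\nu$ is compact and symmetric. A point $k_0\in S$ is \emph{exposed} if there is $y\in\R^{d-1}$ with $y\cdot k<y\cdot k_0$ for all $k\in S\setminus\{k_0\}$.

\begin{proposition}\label{prp:harmonic}
Suppose that Assumption \ref{hyp:abstract} holds, and let $k_0\ne0$ be an exposed point of $S$. Suppose that $A(k_0)$ has closed range and a finite-dimensional kernel $E$, and that $M(k_0)$ is injective on $E$. Then there is $V\in E\setminus\{0\}$ with $P(2k_0)(V\otimes V)=0$.
\end{proposition}

The time dependence is handled by the following inequality. It requires only an $L^1$ bound on $\dot f=\partial_tf$, which is all that a quadratic equation provides.

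\begin{lemma}\label{lem:time}
Let $E$ be a finite-dimensional Hilbert space, and let $q:E\to Y$ be a homogeneous quadratic map that vanishes only at $0$. There is $C$, depending only on $q$, such that
\[
\int_0^\tau|f|^2dt\le C\int_0^\tau\Big(|\dot g-q(f)|+\eps^{-2}|g|^2+\eps|f|+\eps|\dot f|\Big)dt
\]
for all $\tau\ge1$, $\eps>0$, $f\in W^{1,1}(0,\tau;E)$ and $g\in W^{1,1}(0,\tau;Y)$.
\end{lemma}

\begin{proof}
We have $c|f|^2\le|q(f)|\le C|f|^2$. Let $(\cdot,\cdot)$ be the real part of the scalar product of $Y$. For $\alpha>0$ put
\[
\mathcal F(f,g)=\frac{\eps^2\,(q(f),g)}{\mathcal D},\qquad\mathcal D=\alpha+\eps^2|f|^2+|g|^2 .
\]
Since $\eps|f|$ and $|g|$ are at most $\mathcal D^{1/2}$, differentiation gives
\[
|\mathcal F|\le C\eps|f|,\qquad|\nabla_f\mathcal F|\le C\eps,\qquad|\nabla_g\mathcal F|\le C.
\]
Also $\eps^2|f|^4/\mathcal D\ge|f|^2-\eps^{-2}(\alpha+|g|^2)$, and therefore
\[
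(\nabla_g\mathcal F,q(f))=\frac{\eps^2|q(f)|^2}{\mathcal D}-\frac{2\eps^2(q(f),g)^2}{\mathcal D^2}\ge c^2|f|^2-C\eps^{-2}(\alpha+|g|^2).
\]
It follows that
\[
\frac d{dt}\mathcal F(f,g)\ge c^2|f|^2-C\big(|\dot g-q(f)|+\eps^{-2}(\alpha+|g|^2)+\eps|\dot f|\big).
\]
We integrate over $(0,\tau)$, estimate the boundary terms using $\sup|f|\le\int_0^\tau(|f|+|\dot f|)$, and let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:harmonic}]
Put $q(V)=P(2k_0)(V\otimes V)$, and suppose that $q\ne0$ on $E\setminus\{0\}$. Let $y$ expose $k_0$. Since $-k_0\in S$, we have $y\cdot k_0>0$, and hence $2k_0\notin S$.

\emph{Step 1: tilting the spectrum.} For $s>0$ let
\[
I_s=\int e^{2sy\cdot(k-k_0)}d\nu(k),\qquad d\nu^s=I_s^{-1}e^{2sy\cdot(k-k_0)}d\nu .
\]
Then $\nu^s\to\delta_{k_0}$ as $s\to\infty$. Indeed, outside a given neighborhood of $k_0$ we have $y\cdot(k-k_0)\le-2\alpha$ on $S$, for some $\alpha>0$. On the other hand, $I_s\ge c_\alpha e^{-2s\alpha}$ because $k_0\in\supp\nu$.

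Fix $\chi\in C_c^\infty$ equal to $1$ on $\{|k|\le K\}$. Put $V_n^\chi=\chi(D)V_n$ and
\[
F_n=I_s^{-1/2}e^{sy\cdot(D-k_0)}V_n^\chi .
\]
By (A1), $\|V_n-V_n^\chi\|_2\to0$ and $\|F_n\|_2\to1$. Since the tilt is exponential, it respects products:
\begin{equation}\label{eq:product}
F_n\otimes F_n=I_s^{-1}e^{sy\cdot(D-2k_0)}\big(V_n^\chi\otimes V_n^\chi\big).
\end{equation}
Call a non-negative quantity \emph{negligible} if its upper limit as $n\to\infty$ tends to zero as $s\to\infty$. For any continuous operator-valued symbol $b$, Parseval's identity gives
\[
\limsup_n\|(b(D)-b(k_0))F_n\|_2^2\le\int\|b(k)-b(k_0)\|^2d\nu^s .
\]
Thus
\begin{equation}\label{eq:freeze}
\|(b(D)-b(k_0))F_n\|_2\quad\text{is negligible.}
\end{equation}

\emph{Step 2: the first harmonic.} Fix $\rho_1\in C_c^\infty(\R^{d-1}\setminus\{0\})$ with $\rho_1(k_0)=1$. By (A2) and \eqref{eq:freeze} with $b=\rho_1A$, the norm $\|A(k_0)F_n\|_2$ is negligible. Let $\Pi$ be the orthogonal projection onto $E$. Since $A(k_0)$ has closed range, $\|F_n-\Pi F_n\|_2$ is negligible too.

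Choose a bounded linear map $R:Y\to E$ such that $RM(k_0)$ is the identity on $E$, and set
\[
f_n=R\,\rho_1(D)M(D)F_n .
\]
We have $RM(k_0)F_n-F_n=(RM(k_0)-\mathrm{Id})(F_n-\Pi F_n)$. Together with \eqref{eq:freeze} for $b=R\rho_1M$, this shows that $\|f_n-F_n\|_2$ is negligible.

Moreover, $f_n=R\,b(D)M(D)V_n$ for a symbol $b\in C_c^\infty(\R^{d-1}\setminus\{0\})$ that depends on $s$. In (A3) we estimate the linear term in $\|\cdot\|_2$ and the quadratic term in $\|\cdot\|_1$. This gives
\begin{equation}\label{eq:fdot}
\|f_n\|_1+\|\partial_tf_n\|_1\le C_s\qquad\text{for all }n.
\end{equation}

\emph{Step 3: the second harmonic.} Fix $\rho_2\in C_c^\infty$ with $\rho_2(2k_0)=1$ and with support disjoint from $S\cup\{0\}$. Put
\[
\psi(k)=I_s^{-1}e^{sy\cdot(k-2k_0)}\rho_2(k),\qquad g_n=\psi(D)M(D)V_n .
\]
Since $\nu_n(\supp\rho_2)\to0$, both $\|g_n\|_2$ and $\|\psi(D)L_n(D)V_n\|_2$ tend to zero for fixed $s$. Also $\|V_n\otimes V_n-V_n^\chi\otimes V_n^\chi\|_1\to0$. Hence (A3) and \eqref{eq:product} yield
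\[
\|\partial_tg_n-\rho_2(D)P(D)(F_n\otimes F_n)\|_1\to0 .
\]
The frequencies of $F_n\otimes F_n$ lie in the compact set $\supp\chi+\supp\chi$. On this set we can write
\[
\rho_2(k)P(k)-P(2k_0)=\sum_jb_j(k)\,(k-2k_0)_j,
\]
with smooth compactly supported $b_j$ that do not depend on $s$. By the Leibniz rule,
\begin{align*}
\|\rho_2(D)P(D)(F_n\otimes F_n)-q(F_n)\|_1&\le C\|(D-2k_0)(F_n\otimes F_n)\|_1\\
&\le C\|F_n\|_2\,\|(D-k_0)F_n\|_2,
\end{align*}
with $C$ independent of $s$. The right-hand side is negligible by \eqref{eq:freeze}, and $\|q(F_n)-q(f_n)\|_1$ is negligible by Step 2. Therefore $\|\partial_tg_n-q(f_n)\|_1$ is negligible.

\emph{Step 4: conclusion.} The functions $f_n$ and $g_n$ are trigonometric polynomials in $x$, and their coefficients are of class $W^{1,1}$ in time. We apply Lemma \ref{lem:time} at each $x$ and average. With \eqref{eq:fdot} we obtain
\[
\|f_n\|_2^2\le C\big(\|\partial_tg_n-q(f_n)\|_1+\eps^{-2}\|g_n\|_2^2+\eps C_s\big).
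\]
Let $n\to\infty$, then $\eps\to0$, and then $s\to\infty$. The left-hand side tends to $1$ and the right-hand side to $0$, which is a contradiction.
\end{proof}

\section{Non-existence of equilibria and the duality gap}\label{sec:gap}

Our main result is the following.

\begin{theorem}\label{thm:gap}
For every $a\in(0,1]$ there is $\gamma\in(0,1)$ such that the following hold for all periods allowed by Assumption \ref{hyp:periods}.
\begin{enumerate}
\item[(i)] Under Assumption \ref{hyp:heat}, if $\Pe\ge a$ and $\limsup_{t\to\infty}\av{|\nabla u|^2}_t\le\Pe^2$, then
\[
\Nus-1\le(1-\gamma)B(\Pe).
\]
\item[(ii)] Under Assumption \ref{hyp:shear}, if $\Rey\ge(1+a)\Rey_E$, then
\[
N-1\le(1-\gamma)B_C(\Rey).
\]
\end{enumerate}
\end{theorem}

Since $a$ is arbitrary and $B(\Pe)>0$, part (i) shows that the two values of the game \eqref{eq:game} differ for every $\Pe>0$ and every aspect ratio. This is the conjecture of \cite{STD}.

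\begin{corollary}\label{cor:RB}
For every $a\in(0,1]$ there is $\gamma\in(0,1)$ with the following property. If Assumption \ref{hyp:periods} holds and $\Ra\ge(1+a)\Ra_E$, then every solution of the Rayleigh--B\'enard problem, for $d=2,3$ and any Prandtl number, satisfies
\[
\Nus-1\le(1-\gamma)B_{RB}(\Ra).
\]
\end{corollary}

We argue by contradiction. Suppose that one part of the theorem fails, and use the notation of Corollary \ref{cor:scaling}. In a fixed dimension there is then a sequence of tori, parameters $\lambda_n\ge c$ and solutions for which $\Nus-1$, or $N-1$, is at least $(1-1/n)\mathcal B_n$. Choose competitors $\sigma_n$ in \eqref{eq:B} with value at most $(1+1/n)\mathcal B_n$, and let $V_n$ be given by Proposition \ref{prp:payoff}.

For each $n$, take a horizon $t_n\ge1$ from a sequence that realizes the upper limit defining $\Nus$ or $N$. We take it so large that all errors due to the finite horizon are at most $1/n$. Corollary \ref{cor:scaling}, \eqref{eq:classical} and the energy relations \eqref{eq:energyheat}, \eqref{eq:energyshear} give, for large $n$,
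\begin{equation}\label{eq:sizes}
\|\sigma_n\|_{L^2}^2+\av{|\nabla V_n|^2}_{t_n}\le C_0\lambda_n^3,\qquad\av{w_n\xi_n}_{t_n}\ge c_0\lambda_n^2 .
\end{equation}
By \eqref{eq:payheat} or \eqref{eq:payshear},
\[
0\le\av{Q_{\sigma_n}(V_n)}_{t_n}\le C\lambda_n^3/n .
\]

Next, we magnify the lower boundary layer. Set
\[
\Lambda=1+C_0/c_0^2,\qquad\delta_n=\min\{1,\Lambda/\lambda_n\},\qquad J_n=\delta_n^2\big(m_n+\av{w_n\xi_n}_{t_n}\big).
\]
Then $c\le\delta_n\lambda_n\le\Lambda$ and $J_n\ge c_0(\delta_n\lambda_n)^2$. Without changing notation, we replace $V_n$, $\sigma_n$, $G_n$ and $t_n$ by
\[
\delta_nV_n(\delta_nx,\delta_nz,\delta_n^2t),\qquad\delta_n^2\sigma_n(\delta_nz),\qquad\delta_nG_n(\delta_nz),\qquad\delta_n^{-2}t_n .
\]
The new layer is $\T_n\times(0,h_n)$, with $h_n=1/\delta_n\ge1$. The equations \eqref{eq:evolheat}, \eqref{eq:evolshear} and the spectral constraint are unchanged, and $\|\sigma_n\|^2_{L^2(0,h_n)}\le C_0\Lambda^3$.

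For a complex Fourier mode $V(z)e^{ik\cdot x}$, we denote by $U$, $W$ and $\Theta$ its horizontal velocity, its vertical velocity and its $\xi$-component. Thus $\Theta=U_1$ in the shear case. With $\kappa=|k|$, put
\[
\|V\|_k^2=\int_0^{h_n}\big(|V'|^2+\kappa^2|V|^2\big)dz,\qquad Q_k(V)=\|V\|_k^2+\int_0^{h_n}\sigma_n\,(W\Theta^*+\Theta W^*)\,dz .
\]
By admissibility, for each frequency $k$ of $\T_n$ the Hermitian form $Q_k$ is non-negative on divergence-free modes that vanish at the walls. The estimates above and \eqref{eq:flux} become
\begin{gather}
\sum_k\frac1{t_n}\int_0^{t_n}\|\hat V_n\|_k^2\,dt\le C,\qquad
\eps_n:=\sum_k\frac1{t_n}\int_0^{t_n}Q_k(\hat V_n)\,dt\to0,\label{eq:approx}\\
\overline{w_n\xi_n}-\overline{\xi_n}{}'-\sigma_n-J_n\to0\qquad\text{in }L^2(0,1).\label{eq:fluxn}
\end{gather}
We regard $V_n$, restricted to $0<z<1$, as a function with values in $X$, and we pass to subsequences freely.

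\begin{lemma}\label{lem:limit}
We have $\sigma_n\to\sigma$ in $L^2(0,1)$, where $\sigma\in H^1(0,1)$ and $\sigma(0)<0$. Furthermore, \textup{(A1)} holds, and $S$ contains a non-zero point.
\end{lemma}

\begin{proof}
For $k=0$ we have $W=0$, so $\|\overline{\xi_n}{}'\|_{L^2}^2\le\eps_n$. By \eqref{eq:approx}, the functions $\overline{w_n\xi_n}$ are bounded in $H^1(0,1)$, and they vanish at $z=0$. We may assume that they converge uniformly. By \eqref{eq:fluxn}, $J_n$ is bounded, so we may assume that $J_n\to J>0$. The first assertion follows, with $\sigma(0)=-J$.

Since $\|V\|_{L^\infty}^2\le2\|V\|_{L^2}\|V'\|_{L^2}$ on $(0,h_n)$, we have
\[
2\int_0^{h_n}|\sigma_nW\Theta|\,dz\le C\|V\|_{L^2}^{3/2}\|V'\|_{L^2}^{1/2}\le\tfrac12\|V'\|_{L^2}^2+K^2\|V\|_{L^2}^2
\]
for some $K$ independent of $n$. Thus $Q_k(V)\ge\frac12|V|_X^2$ when $|k|\ge K$, and $\nu_n(\{|k|\ge K\})\le2\eps_n$. The measures $\nu_n$ are bounded, so (A1) holds along a subsequence.

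Suppose that $S\subset\{0\}$. Incompressibility gives $\|W\|_{L^2(0,1)}\le\min\{1,\kappa\}|V|_X$. Hence
\[
\int_0^1\overline{w_n^2}\,dz\le\int\min\{1,|k|^2\}\,d\nu_n\to0,
\]
and so $\overline{w_n\xi_n}\to0$ in $L^2(0,1)$. If $\delta_n=1$ for infinitely many $n$, this contradicts \eqref{eq:sizes}. Otherwise $J\ge c_0\Lambda^2$ and $\sigma\equiv-J$ on $(0,1)$. Then $c_0^2\Lambda^4\le C_0\Lambda^3$, which contradicts the choice of $\Lambda$.
\end{proof}

We now write down the optimality conditions of Player 1. For $k\ne0$ and $V\in X$, put
\[
\Gamma=-ik\cdot U,\qquad Z=\kappa^{-1}(k_2U_1-k_1U_2),
\]
so that $U=i\kappa^{-2}k\,\Gamma+\kappa^{-1}(k_2,-k_1)Z$. If $d=2$, we set $Z=0$. Incompressibility reads $W'=\Gamma$. Let $Y_0=L^2\times H^{-2}\times H^{-1}\times L^2$, all on $(0,1)$. In the heat case define
\[
A(k)V=\begin{pmatrix}W'-\Gamma\\ \Gamma'''-2\kappa^2\Gamma'+\kappa^4W+\kappa^2\sigma\Theta\\ \Theta''-\kappa^2\Theta-\sigma W\\ Z'\end{pmatrix}.
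\]
In the shear case define
\[
A(k)V=\begin{pmatrix}W'-\Gamma\\ \Gamma'''-2\kappa^2\Gamma'+\kappa^4W+\kappa^2\sigma\Theta+ik_1(\sigma W)'\\ Z''-\kappa^2Z-\kappa^{-1}k_2\sigma W\\ \iota Z'\end{pmatrix},
\]
where $\iota=1$ if $S\subset\{k_2=0\}$, and $\iota=0$ otherwise.

For the evolution equations, let $Y=H^{-2}(0,1)$, with values in $\C$ or $\C^3$. Let $\dv_k$ and $\curl_k$ be obtained by replacing $\nabla$ with $(ik,\partial_z)$. We set
\begin{align*}
M(k)V&=\Theta,& P(k)(V\otimes V)&=-ik\cdot U\,\Theta-(W\Theta)'&&\text{(heat case)},\\
M(k)V&=\curl_kV,& P(k)(V\otimes V)&=-\curl_k\dv_k(V\otimes V)&&\text{(shear case)}.
\end{align*}
These formulas are linear in the entries of $V\otimes V$, and so they define $P(k)$ on $X_2$.

\begin{lemma}\label{lem:verify}
With these choices, \textup{(A2)} and \textup{(A3)} hold. For every $k\ne0$, the operator $A(k)$ has closed range and a finite-dimensional kernel.
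\end{lemma}

\begin{proof}
Let $k$ range over a compact set $\mathcal K\subset\R^{d-1}\setminus\{0\}$, on which constants may now depend, and let $V=\hat V_n(k,t)$. Since $Q_k\ge0$, the associated sesquilinear form satisfies
\begin{equation}\label{eq:CS}
|Q_k(V,\widetilde V)|\le Q_k(V)^{1/2}Q_k(\widetilde V)^{1/2}
\end{equation}
for every divergence-free mode $\widetilde V$ that vanishes at the walls.

First take $\widetilde W=\phi\in H_0^2(0,1)$ and $\widetilde\Gamma=\phi'$. Then take $\widetilde\Theta=\phi\in H^1_0(0,1)$ in the heat case, and $\widetilde Z=\phi\in H^1_0(0,1)$ in the shear case. In each test the other independent components are zero, and $\phi$ is extended by zero to $(0,h_n)$. These tests bound the second and third rows of $A(k)V$, with $\sigma_n$ in place of $\sigma$, by $CQ_k(V)^{1/2}$. Replacing $\sigma_n$ by $\sigma$ costs at most $C\|\sigma_n-\sigma\|_{L^2(0,1)}|V|_X$. The first row vanishes. By \eqref{eq:approx}, the first three rows satisfy (A2).

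For the last row, let $\widetilde V$ be the part of $V$ carried by $Z$, on the whole interval $(0,h_n)$. Then $Q_k(\widetilde V)=\|Z\|_k^2$. In the heat case $Q_k(V,\widetilde V)=\|Z\|_k^2$ as well, so $\|Z\|_k^2\le Q_k(V)$, which suffices. In the shear case
\[
Q_k(V,\widetilde V)=\|Z\|_k^2+\kappa^{-1}k_2\int_0^{h_n}\sigma_nWZ^*dz,
\]
and \eqref{eq:CS} gives $\|Z\|_k\le Q_k(V)^{1/2}+C|k_2|\,\|V\|_k$. Consequently, for every $r>0$,
\[
\sum_{k\in\mathcal K}\frac1{t_n}\int_0^{t_n}\|Z'\|_{L^2(0,1)}^2dt\le2\eps_n+Cr^2+\nu_n(\{|k_2|\ge r\}).
\]
If $\iota=1$, the last term tends to zero, and $r$ is arbitrary. This proves (A2).

Property (A3) is the Fourier transform of \eqref{eq:evolheat}, or of the curl of \eqref{eq:evolshear}. The terms $\sigma_n'$ and $G_n''$ affect only $k=0$. The operators $L_n(k)$ are uniformly bounded because $\sigma_n$ is bounded in $L^2(0,1)$ and $G_n$ is bounded in $H^1(0,1)$. For the latter, note that $G_n(0)=\delta_n\lambda_n$ and $G_n'=\sigma_n+\delta_n^2(m_n-\lambda_n)$.

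Finally, for $j=1,2$ and $F\in H^1(0,1)$ we have
\[
\|F'\|_{L^2}\le C\big(\|F^{(j+1)}\|_{H^{-j}}+\|F\|_{L^2}\big).
\]
To see this, write $F^{(j+1)}=h^{(j)}$ with $\|h\|_{L^2}\le C\|F^{(j+1)}\|_{H^{-j}}$, and note that $F-\int_0^zh$ is a polynomial of degree at most $j$. Since $\sigma$ is bounded, it follows that $|V|_X\le C(\|A(k)V\|_{Y_0}+\|V\|_{L^2})$ for all $V\in X$. The embedding $X\subset L^2$ is compact, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $k\ne0$. In the shear case, assume also that $k_2\ne0$ or $\iota=1$. Then every non-zero $V\in\ker A(k)$ satisfies $M(k)V\ne0$ and $P(2k)(V\otimes V)\ne0$.
\end{lemma}

\begin{proof}
Since $V(0)=0$ and $W'=\Gamma$, we have $W(0)=W'(0)=0$.

\emph{Heat case.} Here $Z=0$, and $(W,\Theta)$ is a non-zero classical solution of
\begin{equation}\label{eq:ode}
(\partial_z^2-\kappa^2)^2W=-\kappa^2\sigma\Theta,\qquad(\partial_z^2-\kappa^2)\Theta=\sigma W .
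\end{equation}
Neither $W$ nor $\Theta$ vanishes identically near $z=0$. Otherwise both would, because $\sigma(0)\ne0$, and uniqueness for \eqref{eq:ode} would give $V=0$. In particular, $M(k)V=\Theta\ne0$.

We compute $P(2k)(V\otimes V)=W'\Theta-W\Theta'$. Suppose that this vanishes. If $\Theta'(0)\ne0$, then $W/\Theta$ is constant for small $z>0$ and tends to $0$ at the wall. Thus $W=0$ near $0$, which is impossible.

If $\Theta'(0)=0$, uniqueness for \eqref{eq:ode} shows that $W''(0)$ and $W'''(0)$ are not both zero. Hence $W\sim\alpha z^j$ with $\alpha\ne0$ and $j\in\{2,3\}$. The second equation in \eqref{eq:ode} gives $\Theta=O(z^{j+2})$. Now $\Theta/W$ is constant for small $z>0$ and tends to $0$. Thus $\Theta=0$ near $0$, which is again impossible.

\emph{Shear case.} If $\curl_kV=0$, then $U'=ikW$, so $W''=\kappa^2W$. The Cauchy data give $W=0$, and then $U=0$. Hence $M(k)V\ne0$.

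Next, the field $\mathcal N=\dv_{2k}(V\otimes V)$ equals $WV'-W'V$, so its vertical component is zero. Suppose that $\curl_{2k}\mathcal N=0$. Then the horizontal part of $\mathcal N$ is constant in $z$. Its product with $-ik$ is $WW''-(W')^2$, which is therefore constant. The second row of $A(k)$ shows that $W\in H^4(0,1)$, and evaluating at $z=0$ we obtain
\[
WW''=(W')^2 .
\]
On each component of $\{W\ne0\}$ the ratio $W'/W$ is constant, so $W$ is an exponential there. It cannot vanish at the left endpoint of such a component. Since $W(0)=0$, we conclude that $W\equiv0$.

Now $\Gamma=0$ and $\Theta=\kappa^{-1}k_2Z$. The remaining rows of $A(k)$ give
\[
k_2\sigma Z=0,\qquad Z''=\kappa^2Z,\qquad\iota Z'=0 .
\]
If $k_2\ne0$, then $Z$ vanishes near $0$, and hence everywhere. If $\iota=1$, then $Z=0$ as well. Thus $V=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
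By Lemmas \ref{lem:limit} and \ref{lem:verify}, Assumption \ref{hyp:abstract} holds and $S\not\subset\{0\}$. If $k_0\in S$ is farthest from a point $\omega\in\R^{d-1}$, then
\[
2(k_0-\omega)\cdot(k-k_0)\le-|k-k_0|^2\qquad\text{for all }k\in S,
\]
so $k_0$ is exposed.

In the heat case, and in the shear case with $\iota=1$, we take $\omega=0$ and obtain an exposed point $k_0\ne0$. In the shear case with $\iota=0$, the symmetric set $S$ contains a point with $k_2>0$. We take $\omega=-re_2$ with $r$ large and obtain an exposed point $k_0$ whose second coordinate is positive.

In all cases Lemma \ref{lem:rigid} applies at $k_0$, so $M(k_0)$ is injective on $\ker A(k_0)$. Proposition \ref{prp:harmonic} then provides a non-zero $V\in\ker A(k_0)$ with $P(2k_0)(V\otimes V)=0$. This contradicts Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RB}]
Define $\Pe^2=\Ra\,B_{RB}(\Ra)$, which is finite by Lemma \ref{lem:profiles}(i). By \eqref{eq:energyRB} and \eqref{eq:classical}, we have $\limsup\av{|\nabla u|^2}_t\le\Pe^2$.

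Let $\sigma$ be admissible with $m^2>\Ra$, and put $\beta=\var\sigma/(m^2-\Ra)$. By Lemma \ref{lem:profiles}(iii),
\[
\Ra\,\beta\ge\Ra\Big(\frac1{m_c}-\frac1m\Big)^2\ge\big(\sqrt{1+a}-1\big)^2 .
\]
Also, since $\Pe^2\le\Ra\,\beta$,
\[
B(\Pe)\le\frac{\var\sigma+\Ra\,\beta}{m^2}=\beta .
\]
Taking the infimum over $\sigma$, we get $\Pe\ge\sqrt{1+a}-1$ and $B(\Pe)\le B_{RB}(\Ra)$. We now apply Theorem \ref{thm:gap}(i) with $a$ replaced by the smaller number $\sqrt{1+a}-1$.
\end{proof}

\begin{remark}
If $\Ra<\Ra_E$ or $\Rey<\Rey_E$, then the constant profile $-m_c$ is a competitor in \eqref{eq:B}. The bound is zero, and the conductive or laminar state attains it. Thus the background method is sharp below the energy stability threshold and nowhere above it.
\end{remark}

\begin{remark}
A profile that satisfies the spectral constraint at all horizontal wavevectors is admissible on every torus. Hence \eqref{eq:new} remains true, with the same $\gamma$, if the right-hand sides are replaced by the optimal bounds for the unbounded layer.
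\end{remark}

\begin{remark}
For $d=3$ and periods at least $1$, Kumar \cite[Theorem 1.1]{Kumar} constructed steady flows with $\Nus\ge c\,\Pe^{2/3}$ for large $\Pe$. In view of Corollary \ref{cor:scaling}, Theorem \ref{thm:gap}(i) is therefore optimal in three dimensions up to the value of $\gamma$. For solutions of \eqref{eq:RB} and \eqref{eq:couette}, our argument does not decide whether the growth rates $\Ra^{1/2}$ and $\Rey$ can be lowered.
\end{remark}

\end{document}
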